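\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ol}{\overline}
\newcommand{\Ql}{\ol{\bQ}_{\ell}}
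\newcommand{\lw}{{\textstyle \bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Elliptic curves from Galois representations]{Elliptic curves from Galois representations:\\a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden and Tsimerman determined which rank two $\ell$-adic sheaves on a curve over a number field come from non-isotrivial families of elliptic curves. We give a shorter proof of their theorem. As in the original, the starting point is Drinfeld's work over finite fields. We reach characteristic zero by considering the support of one constructible sheaf on an affine space, and we carry out all the descent with one argument about an idempotent.
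\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $\ell$, a number field $K$, a smooth proper geometrically connected curve $C/K$, and a dense open subset $U$ of $C$. Consider the following conditions on a lisse $\Ql$-sheaf $L$ of rank two on $U$:
\begin{enumerate}
\item The determinant $\lw^2 L$ is isomorphic to $\Ql(-1)$.
\item For some $N$, the curve $C$ has a smooth proper model $\cC$ over $\cO_K[1/N]$, and $L$ extends to a lisse sheaf $\cL$ on an open subset $\cU \subset \cC$ with generic fiber $U$.
\item The traces of Frobenius on $\cL$ at the closed points of $\cU$ all lie in $\bQ$.
\item At some point of $C_{\ol{K}}$, the inertia group acts on $L$ through an infinite group.
\end{enumerate}
The first cohomology of a non-isotrivial family of elliptic curves satisfies all four. Our aim is to give a short proof of the converse, which is \cite[Theorem~1]{ST}:

\begin{theorem}[Snowden--Tsimerman] \label{mainthm}
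If $L$ is irreducible and satisfies {\rm (a)--(d)}, then $L \cong \rR^1 f_* \Ql$ for some family of elliptic curves $f \colon E \to U$.
\end{theorem}

\begin{remark}
In \cite{ST} the determinant is written $\Ql(1)$. With the usual sign convention, which we follow, this is the determinant of the Tate module, the dual of $\rR^1 f_* \Ql$. Dualizing $L$ exchanges the two normalizations and preserves the other hypotheses.
\end{remark}

\begin{remark}
The plan of the proof is due to Snowden and Tsimerman: apply Drinfeld's theorem modulo almost every prime, bound a degree after removing inseparability, pass to characteristic zero, and descend by restriction of scalars. We also rely on the same two deep results, Drinfeld's theorem and the Tate conjecture for abelian varieties. We use no result of \cite{ST}.

The simplification is in the last two steps. To reach characteristic zero, \cite{ST} chooses a lattice in $L$, passes to a cover carrying a level structure, builds a scheme of maps to a modular curve, and studies an infinite tower of finite schemes over it. Proposition~\ref{lift} replaces all of this. For descent, \cite[\S 3]{ST} gives separate arguments for the base field and for the coefficient field, the first of which uses an open image theorem at every prime. Proposition~\ref{descent} replaces both.
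\end{remark}

\begin{remark}
Krishnamoorthy, Yang and Zuo \cite{KYZ} extended the method of \cite{ST} to traces in a number field, obtaining abelian schemes. Krishnamoorthy and Lam \cite{KL} observed that the tower can be bypassed in that setting, using a rigidity theorem which makes the moduli space finite. We need neither rigidity nor the moduli space.
\end{remark}

\subsection{Summary of the proof}

Write $E_j$ for a standard elliptic curve with invariant $j$. We work with symmetric squares, which do not see quadratic twists.
\begin{itemize}
\item If a representation like $L$ occurs in the cohomology of an abelian variety, then it comes from an elliptic curve. Indeed, rationality of the traces makes the projector onto it rational, and bad reduction forces the multiplicity to be one.
\item Together with Drinfeld's theorem, this gives for almost every prime $v$ a function $j_v$ on $\cU_v$ such that $\Sym^2 \cL_v \cong \Sym^2 \rH^1(E_{j_v})$. Its degree can be bounded independently of $v$.
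\item Functions with bounded poles form an affine space. Those $j$ for which $\Sym^2 \cL$ maps non-trivially to $\Sym^2 \rH^1(E_j)$ on the geometric fiber form a constructible subset. This subset has points over infinitely many primes, so it has a point in characteristic zero.
\item It follows that $L$ occurs in the cohomology of a Weil restriction of some $E_j$, and we apply the first step again.
\end{itemize}

\subsection{Outline}

The standard results we quote are collected in \S \ref{s:bg}. The four steps above occupy \S\S \ref{s:descent}--\ref{s:proof}, in that order.

\section{Background} \label{s:bg}

Representations are continuous and have coefficients in $\Ql$. A lisse sheaf on a normal integral scheme with function field $F$ is identified with the corresponding representation of $G_F$. We write $\Fr_y$ for a geometric Frobenius element at a closed point $y$.

\subsection{Abelian varieties} \label{ss:av}

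Let $F$ be the function field of a smooth proper curve over a number field, or over a finite field of characteristic prime to $2\ell$. A \emph{place} of $F$ is a closed point of this curve. For an abelian variety $A/F$, put $V(A)=\rH^1(A_{\ol{F}}, \Ql)$.

\begin{theorem}[Faltings, Zarhin] \label{tate}
The representation $V(A)$ of $G_F$ is semi-simple, and the natural map $\End_F(A)^{\rm op} \otimes \Ql \to \End_{G_F}(V(A))$ is an isomorphism.
\end{theorem}

See \cite[VI, \S 3, Theorem~1]{FW} and \cite[XII, 2.5]{MB}. We also use two classical facts about reduction. The first is the N\'eron--Ogg--Shafarevich criterion \cite[Theorem~1]{SeT}: $A$ has good reduction at a place if and only if inertia acts trivially on $V(A)$. The second is semi-stable reduction \cite[IX, 3.6]{SGA7}: after a finite separable extension of $F$, the identity component of each fiber of the N\'eron model is an extension of an abelian variety by a torus, and the torus vanishes exactly at the places of good reduction.

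\subsection{Fundamental groups} \label{ss:pi1}

If $X$ is normal, integral and of finite type over $\bZ$, then the Frobenius conjugacy classes are dense in $\pi_1(X)$ by the Chebotarev theorem \cite[Theorem~7]{Se}. A semi-simple representation of $\pi_1(X)$ is therefore determined by its traces of Frobenius.

Now let $S=\Spec \cO_K[1/N]$, with $6\ell \mid N$. Let $\cC \to S$ be a smooth proper curve with geometrically connected fibers of genus $g$, let $\cD \subset \cC$ be a non-empty divisor that is finite \'etale over $S$, and put $\cU=\cC \setminus \cD$.

\begin{proposition}[Grothendieck] \label{special}
Let $\cL$ be a lisse sheaf on $\cU$. For all but finitely many closed points $v$ of $S$, the groups $\pi_1(\cU_{\ol{K}})$ and $\pi_1(\cU_{\ol{v}})$ have the same image in the representation $\cL$, up to conjugacy. So do the inertia groups at a point of $\cD_{\ol{K}}$ and at its specialization in $\cD_{\ol{v}}$.
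\end{proposition}

\begin{proof}
The image of $\pi_1(\cU)$ has an open pro-$\ell$ subgroup, so its order is prime to the residue characteristic $p$ of almost every $v$. Now apply the specialization isomorphism of prime-to-$p$ fundamental groups, which respects inertia \cite[XIII, 2.9--2.11]{SGA1}.
\end{proof}

\subsection{Constructibility}

\begin{lemma} \label{constr}
Let $T$ be of finite type over $\bZ[1/\ell]$, and let $\pi \colon W \to T$ be smooth, separated, of finite type and of relative dimension one. Let $\cF$ and $\cG$ be lisse sheaves on $W$. Then the set of $t \in T$ such that $\Hom_{W_{\ol{t}}}(\cF, \cG) \ne 0$ is constructible.
\end{lemma}

\begin{proof}
The sheaf $\rR^2 \pi_!(\cF \otimes \cG^{\vee})$ is constructible, that is, lisse on each piece of a finite stratification of $T$, and its stalk at $\ol{t}$ is $\rH^2_c(W_{\ol{t}}, \cF \otimes \cG^{\vee})$ \cite[Rapport, \S 2]{SGA4h}. By Poincar\'e duality, this stalk is dual to $\Hom_{W_{\ol{t}}}(\cF, \cG)$, up to a Tate twist.
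\end{proof}

\section{Descent from abelian varieties to elliptic curves} \label{s:descent}

Let $F$ be as in \S \ref{ss:av}, and let $X$ be a normal integral scheme of finite type over $\bZ[1/\ell]$ with function field $F$. The following result will be used in both characteristics.

\begin{proposition} \label{descent}
Let $\rho$ be an irreducible two-dimensional representation of $\pi_1(X)$ with rational traces of Frobenius, and assume that the inertia group at some place of $F$ has infinite image under $\rho$. If $\rho$ occurs in $V(A)$ for some abelian variety $A/F$, then $\rho \cong V(E)$ for some elliptic curve $E/F$.
\end{proposition}

\begin{proof}
We may take $A$ to be simple, so that $B=\End_F(A)^{\rm op} \otimes \bQ$ is a division algebra. Put $V=V(A)$. By Theorem~\ref{tate}, the projector onto the $\rho$-isotypic part $\rho^{\oplus m}$ of $V$ is a central idempotent $e \in B \otimes \Ql$.

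Shrink $X$ so that $A$ and its endomorphisms extend to an abelian scheme over $X$, and let $y \in X$ be a closed point. Then $\Fr_y$ acts on $V$ as the Frobenius endomorphism of $A_y$. Endomorphisms of $A_y$ have integer traces, so $\tr(\Fr_y b) \in \bQ$ for all $b \in B$. Hence, for any field automorphism $\tau$ of $\Ql$, the central idempotent $e^{\tau}=(1 \otimes \tau)(e)$ satisfies
\begin{displaymath}
\tr(\Fr_y e^{\tau}) = \tau(\tr(\Fr_y e)) = \tau(m \tr \rho(\Fr_y)) = m \tr \rho(\Fr_y).
\end{displaymath}
By Chebotarev, $e^{\tau} V \cong \rho^{\oplus m}$. Thus $e^{\tau}V=eV$, and since the two idempotents commute, $e^{\tau}=e$. As $\tau$ is arbitrary, $e$ lies in $B$, and so $e=1$. Therefore $V \cong \rho^{\oplus m}$, which gives $\dim A=m$ and $\dim_{\bQ} B=m^2$.

Pass to a finite extension of $F$ over which $A$ is semi-stable. At a place where inertia has infinite image the reduction is bad, so the torus in the special fiber has a non-zero character group $\Lambda$. Then $\Lambda \otimes \bQ$ is a non-zero vector space over $B$, whence $m^2 \le \operatorname{rank} \Lambda \le \dim A=m$. So $m=1$, and we take $E=A$.
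\end{proof}

\begin{remark}
Conjugating the coefficients of a projector is a standard device; compare \cite[\S 3]{PVZ}, where it is applied to motives. The use of the torus is borrowed from \cite[Proposition~18]{ST}.
\end{remark}

\section{Drinfeld's theorem and a degree bound} \label{s:drinfeld}

In this section only, $C$ is a smooth proper geometrically connected curve of genus $g$ over a finite field $k$ of characteristic $p \nmid 6\ell$, and $U \subset C$ is an open subset whose complement has $s$ geometric points. Let $L$ be an irreducible lisse sheaf of rank two on $U$, with determinant $\Ql(-1)$, on which the inertia group at some point $\infty$ of $C$ acts through an infinite group.

\begin{theorem}[Drinfeld] \label{drinfeld}
The representation $L$ occurs in $V(A)$ for some abelian variety $A$ over $k(C)$.
\end{theorem}

This combines \cite[Main Theorem and Remark~5]{D3}, which attaches to $L$ a cuspidal automorphic representation, necessarily special at $\infty$, with \cite[Theorem~2]{D1} and \cite[Theorem~1]{D2}, which realize such representations in the cohomology of Drinfeld modular curves. A sharper form is recorded in \cite[Theorem~2.1]{KP}.

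Whenever $6j(j-1728)$ is invertible, the equation
\begin{displaymath}
E_j \colon \quad y^2=x^3-3j(j-1728)\,x+2j(j-1728)^2
\end{displaymath}
defines an elliptic curve with invariant $j$. Over a field, any elliptic curve with this invariant is a quadratic twist of $E_j$.

\begin{proposition} \label{modp}
Suppose that $L$ has rational traces of Frobenius. Then there is a non-constant regular function $j$ on $U$, of degree at most $6(2g-2+s)$, such that $\Sym^2 L \cong \Sym^2 V(E_j)$ as representations of $G_{k(C)}$.
\end{proposition}

\begin{proof}
Theorem~\ref{drinfeld} and Proposition~\ref{descent} give an elliptic curve $E/k(C)$ with $L \cong V(E)$. Its invariant is non-constant, since the reduction at $\infty$ is not potentially good. Write $j(E)=j^q$, with $q$ a power of $p$ and $j \in k(C)$ separable. Then $E$ is a quadratic twist of $E_{j^q}$, which is isogenous to $E_j$ by relative Frobenius. Hence $\Sym^2 L \cong \Sym^2 V(E_j)$.

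The curve $E$ has good reduction on $U$. Locally on $U$ we therefore have $j^q=c_4^3/\Delta$ and $(j-1728)^q=c_6^2/\Delta$, with $c_4$, $c_6$ regular and $\Delta$ a unit. So $j$ is regular on $U$. Since $q$ is prime to $6$, the zeros of $j$ in $U$ have order divisible by $3$, and those of $j-1728$ have even order. Let $d$ be the degree of $j$, and let $r$ be the number of geometric points of $C$ above $\{0,1728,\infty\}$. We have just seen that $r \le d/3+d/2+s$. The Riemann--Hurwitz formula gives
\begin{displaymath}
2g-2 \ge -2d+(3d-r) \ge d/6-s. \qedhere
\end{displaymath}
\end{proof}

The last paragraph is the familiar argument behind Szpiro's inequality; cf.\ \cite{Sz}.

\section{Spaces of \texorpdfstring{$j$}{j}-invariants} \label{s:lift}

Let $S$, $\cC$, $\cD$ and $\cU$ be as in \S \ref{ss:pi1}, and put $C=\cC_K$.

\begin{proposition} \label{lift}
Let $\cF$ be a lisse sheaf on $\cU$, and let $n$ be an integer. Suppose that for infinitely many closed points $v$ of $S$ there is a non-constant regular function $j_v$ on $\cU_v$, of degree at most $n$, with $\cF_v \cong \Sym^2 V(E_{j_v})$. Then there are a finite extension $K'/K$, an element $j \ne 0,1728$ of $K'(C)$, and a non-zero $G_{\ol{K}(C)}$-equivariant map $\cF \to \Sym^2 V(E_j)$.
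\end{proposition}

\begin{proof}
Increasing $n$ and $N$, we may assume that $n>2g$ and that $\rH^0(\cC, \cO(n\cD))$ is free, with basis $h_1, \ldots, h_r$. As $\rH^1$ vanishes on the fibers, the $h_i$ restrict to a basis on each fiber. Let $T=\bA^r_S$, with coordinates $t_i$, and consider the function $J=\sum t_i h_i$ on $\cU \times_S T$. Let $W$ be the open set where $J(J-1728)$ is invertible, let $f \colon E_J \to W$ be the resulting elliptic curve, and put $\cG=\Sym^2 \rR^1 f_* \Ql$. By Lemma~\ref{constr}, the set
\begin{displaymath}
Z=\{ t \in T \mid \Hom_{W_{\ol{t}}}(\cF, \cG) \ne 0 \}
\end{displaymath}
is constructible.

Each $j_v$ has poles of order at most $n$, all on $\cD_v$, so it defines a point of $T$ above $v$. This point lies in $Z$. The image of $Z$ in $S$ is thus infinite, and it is constructible by Chevalley's theorem, so it contains the generic point. The non-empty constructible set $Z \cap T_K$ contains a closed point $t$ of $T_K$. Take $K'$ to be its residue field and $j=J_t$. We have $j \ne 0,1728$ because $W_{\ol{t}}$ is non-empty.
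\end{proof}

\section{Proof of Theorem~\ref{mainthm}} \label{s:proof}

We return to the setting of the introduction. Put $F=K(C)$, and let $\rho$ be the representation of $G_F$ given by $L$.

\begin{lemma} \label{sl2}
The group $\rho(G_{\ol{K}(C)})$ is Zariski dense in $\SL_2$. In particular, $\Sym^2 \rho$ is irreducible on $G_{\ol{K}(C)}$, and $\rho$ is irreducible on every open subgroup of $G_F$.
\end{lemma}

\begin{proof}
The Zariski closure $H$ lies in $\SL_2$ by (a). It is reductive, because the restriction of an irreducible representation to a normal subgroup is semi-simple. By Grothendieck's monodromy theorem \cite[Appendix]{SeT}, an open subgroup of each inertia group acts unipotently, so by (d) the group $H$ contains a unipotent element other than $1$. A proper reductive subgroup of $\SL_2$ has a torus as its identity component, and contains no such element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
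Enlarge $N$ so that $6\ell \mid N$ and $\cD=\cC \setminus \cU$ is finite \'etale over $S=\Spec \cO_K[1/N]$, say of degree $s$. By (d), $s \ge 1$. By Proposition~\ref{special}, Lemma~\ref{sl2} and (d), for almost every closed point $v$ of $S$ the sheaf $\cL_v$ is irreducible and has infinite inertia at some point. It has determinant $\Ql(-1)$ and rational traces by (a) and (c). So Proposition~\ref{modp} applies to it, with a degree bound that does not depend on $v$.

Now apply Proposition~\ref{lift} to $\cF=\Sym^2 \cL$. We obtain $K'$ and $j$ such that, with $\sigma=V(E_j)$, the space
\begin{displaymath}
\Hom_{G_{\ol{K}(C)}}(\Sym^2 \rho, \Sym^2 \sigma)
\end{displaymath}
is non-zero. By Lemma~\ref{sl2} and Schur's lemma, it is a line spanned by an isomorphism. The group $G_{K'(C)}$ acts on this line by a character $\chi$, so that $\Sym^2 \sigma \cong \chi \otimes \Sym^2 \rho$. Since $\det \rho=\det \sigma$, we get $\chi^3=1$. On the open subgroup $\ker \chi$, the identity $\tr \Sym^2=\tr^2-\det$ gives $(\tr \rho)^2=(\tr \sigma)^2$. The function $\tr \rho+\tr \sigma$ is continuous and equals $4$ at the identity, so $\tr \rho=\tr \sigma$ on some smaller open subgroup $G_{F'}$. As $\rho$ is irreducible on $G_{F'}$, it is isomorphic to $\sigma$ there.

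By Frobenius reciprocity, $\rho$ occurs in
\begin{displaymath}
\Ind_{G_{F'}}^{G_F} \sigma=V(\Res_{F'/F} E_j).
\end{displaymath}
Proposition~\ref{descent}, with $X=\cU$, now gives an elliptic curve $E/F$ with $\rho \cong V(E)$. Since $\rho$ is unramified on $U$, the curve $E$ has good reduction there. Its N\'eron model $f \colon E \to U$ is then a family of elliptic curves with $\rR^1 f_* \Ql \cong L$.
\end{proof}

\end{document}
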